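\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\G}{{\mathfrak g}}
\newcommand{\HH}{{\mathfrak h}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\eps}{\epsilon}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Quantum homogeneous spaces and cyclic modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Enriquez and
Kosmann-Schwarzbach which derive quantum homogeneous spaces from quantized
Manin pairs and quadruples. The first theorem is reduced to three
identities on the generator of a cyclic module, and these identities are
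also necessary. The second is obtained by passing to a submodule.
\end{abstract}

\maketitle

\section*{Introduction}

Drinfeld \cite{Dr} described the Poisson homogeneous spaces of a
Poisson-Lie group $G_+$ in terms of the Lagrangian subalgebras $\HH$ of the
double $\G$ of its Lie algebra. In the formal setting, the space attached
to $\HH$ is $G_+/(G_+\cap H)$, a Poisson subspace of $G/H$. Enriquez and
Kosmann-Schwarzbach quantized $G/H$, starting from a quantization $A$ of
$\G$, a subalgebra $B$ deforming $U\HH$, and a twist $F$ after which $B$ is
a quasi-Hopf subalgebra (\cite{EKS}, Theorem 2.1). Given also a suitable
Hopf subalgebra $A_+$, they quantized $G_+/(G_+\cap H)$ (\cite{EKS},
Theorem 3.1).

In this paper, both results are proved, with no additional hypothesis, by
means of the $A$-module $T$ induced from the counit of $B$. It is generated
by one vector $v$, and the product of \cite{EKS} is the transpose of the
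$A$-linear map
$$
\delta: T\to T\otimes T,\qquad \delta(v)=F^{-1}(v\otimes v).
$$
The axioms on $F$ imply at once that the twisted coproduct of $B$, the
twisted associator and, to first order, the twisted $R$-matrix act
trivially on the tensor powers of $v$. These three facts give the existence
of the product, its associativity and its Poisson bracket (Theorem
\ref{thm:main}). They replace the three computations made in \cite{EKS}
with arbitrary linear forms at an arbitrary element of $A$. None of the
three facts can be weakened (Proposition \ref{prop:converse}).

For $G_+/(G_+\cap H)$, the proof in \cite{EKS} builds a second induced
module from $A_+$ and $A_+\cap B$, applies the flatness argument to it
again, and compares the duals of the two modules. We use instead the
submodule $A_+v$ of $T$. It is flat because $T$ has no torsion, and the
hypothesis on $F$ says that it is a subcoalgebra (Theorem \ref{thm:bis}).
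The geometric propositions of \cite{EKS}, Section 1, which establish the
two Poisson structures, are not needed; under the hypotheses of the
theorems, these structures come out of the proofs.

Checking identities on the generator of an induced module is an idea of
Etingof and Kazhdan \cite{EK1,EK2}, who applied it to their own
quantization of $\G$. Remark \ref{rem:credit} gives the precise
attributions. Finally, Section \ref{sect:example} shows that their
quantization of $G/H$ is covered by the same three identities.

\section{Manin quadruples and formal homogeneous spaces}

In this section, we fix the classical objects and our conventions.
Throughout the paper, the definitions are those of \cite{EKS}.

\subsection{Manin pairs and quadruples}

Let $\G$ be a complex Lie algebra with a nondegenerate invariant symmetric
bilinear form, and let $t\in\G\otimes\G$ be the corresponding tensor. A
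{\it quasitriangular Manin pair} $(\G,r,\HH)$ consists of a solution
$r\in\G\otimes\G$ of the classical Yang-Baxter equation with
$r+r^{(21)}=t$, and a Lagrangian subalgebra $\HH$. When $L$ is a Lagrangian
complement of $\HH$, we write $r_{\HH,L}\in\HH\otimes L$ for the canonical
element.

A {\it Manin quadruple} $(\G,\G_+,\G_-,\HH)$ consists of three Lagrangian
subalgebras such that $\G=\G_+\oplus\G_-$. It defines a quasitriangular
Manin pair, with $r=r_{\G_+,\G_-}$. We set $\HH_+=\G_+\cap\HH$, and use
$G,G_+,H,H_+$ for the formal groups, so that $H_+=G_+\cap H$.

\subsection{Functions and brackets} \label{sect:classical}

Let $M=U\G/(U\G)\HH$, let $v_0\in M$ be the class of $1$, and let
$\delta_0:M\to M\otimes M$ be the $\G$-linear map taking $v_0$ to
$v_0\otimes v_0$. The algebra $\cO_{G/H}$ is $M^*$, with the product
transposed to $\delta_0$ and the transposed action of $U\G$. The structure
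$P_{G/H}$ is the bracket
\begin{equation} \label{bracket}
\{\varphi,\psi\}=-(\varphi\otimes\psi)\circ r\circ\delta_0 .
\end{equation}
The sign is the one used in the proof of \cite{EKS}, Theorem 2.1.

For a quadruple, $\cO_{G_+/H_+}$ is defined likewise from
$M_+=U\G_+/(U\G_+)\HH_+$. By the Poincar\'e-Birkhoff-Witt theorem, the
ordered monomials in a basis of a complement of $\HH$ form a basis of the
right $U\HH$-module $U\G$, and so give a basis of $M$. Since $\G_+/\HH_+$
embeds in $\G/\HH$, such a basis of $M_+$ extends to one of $M$. Thus
$M_+\subset M$, and restriction $\cO_{G/H}\to\cO_{G_+/H_+}$ is a
surjective, $U\G_+$-equivariant algebra morphism. By definition,
$P_{G_+/H_+}$ is the bracket induced by \eqref{bracket} on this quotient.
We do not assume in advance that it exists.

\subsection{Conventions}

Set $K=\CC[[\hbar]]$. Duals of $K$-modules are taken over $K$. Tensor
products and direct sums are $\hbar$-adically completed, and $\sigma$ is
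the flip of two factors. The counit of a Hopf algebra is written $\eps$,
and its kernel on a subalgebra $B$ is written $B_0$.

A $K$-module is {\it topologically free} if it has the form $W[[\hbar]]$
for a vector space $W$; its dual is then $W^*[[\hbar]]$. This is equivalent
to being separated, complete and torsion-free (\cite{Ka}, Section XVI.2). A
map between such modules which is bijective modulo $\hbar$ is bijective, by
successive approximation. If it is only injective modulo $\hbar$, it is
split injective: adjoin a lift of a complement of its image modulo $\hbar$.

\section{Quantization of $G/H$ by a cyclic module}

In this section, we recall the axioms for a quantized Manin pair, introduce
the module $T$, and prove the main theorem.

\subsection{Definitions}

\begin{defin}
Let $(X,P_X)$ be a formal Poisson homogeneous space, and let $(\cA,\Delta)$
quantize the Lie bialgebra which acts on it. A {\em quantization} of
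$(X,P_X)$ is a topologically free $K$-algebra $\cX$, with an action of
$\cA^{opp}$ satisfying $a(xy)=\sum a^{(1)}(x)\,a^{(2)}(y)$, and an
identification $\cX/\hbar\cX=\cO_X$ under which the product, the action and
$\hbar^{-1}(xy-yx)$ reduce to the classical product, action and bracket.
\end{defin}

\begin{defin} \label{def:pair}
A {\em quantization of the pair} $(\G,r,\HH)$ consists of a quasitriangular
Hopf algebra $(A,\Delta,\cR)$ quantizing $\G$, with
$\cR\equiv1+\hbar r$ mod $\hbar^2$, a subalgebra $B\subset A$, and an
element $F\in1+\hbar(A_0\otimes A_0)$, subject to the following conditions.

a) $B\subset A$ is a flat deformation of $U\HH\subset U\G$: both modules
are topologically free, and the first inclusion reduces to the second.

b) $F\Delta(B)F^{-1}\subset B\otimes B$, and $B^{\otimes3}$ contains
$$
\Phi=F^{(12)}(\Delta\otimes\id)(F)
\bigl(F^{(23)}(\id\otimes\Delta)(F)\bigr)^{-1}.
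$$

c) $F-F^{(21)}\equiv\hbar(r-r_{\HH,L})$ mod $\hbar^2$, for some Lagrangian
complement $L$ of $\HH$.
\end{defin}

We write $(A^*)^B$ for the set of $\ell\in A^*$ with
$\ell(ab)=\ell(a)\eps(b)$ for all $a\in A$ and $b\in B$.

\subsection{The module $T$}

Let $AB_0$ be the closed left ideal generated by $B_0$. Set $T=A/AB_0$, and
let $v$ be the class of $1$. Then
$$
T=Av,\qquad bv=\eps(b)v\quad(b\in B),\qquad T^*=(A^*)^B .
$$
The algebra $A$ acts on the tensor powers of $T$ through $\Delta$.

\begin{lemma} \label{lemma:free}
The module $T$ is topologically free, and $T/\hbar T=M$.
\end{lemma}

\begin{proof}
Lift a basis of the right $U\HH$-module $U\G$ to a family $(u_i)$ in $A$.
The right $B$-linear map $\bigoplus_iB\to A$, $(b_i)\mapsto\sum u_ib_i$, is
bijective modulo $\hbar$, hence bijective. It carries $\bigoplus_iB_0$ onto
$AB_0$, so the $u_iv$ form a topological basis of $T$, lifting a basis of
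$M$.
\end{proof}

\subsection{Quantization of $(G/H,P_{G/H})$}

\begin{thm}[\cite{EKS}, Theorem 2.1] \label{thm:main}
Let $((A,\Delta,\cR),B,F)$ be a quantization of the pair $(\G,r,\HH)$.

a) The formula $(\ell*\ell')(a)=(\ell\otimes\ell')(\Delta(a)F^{-1})$
defines an associative product on $(A^*)^B$, with unit $\eps$.

b) The formula $(a\ell)(a')=\ell(aa')$ makes $((A^*)^B,*)$ an
algebra-module over $(A^{opp},\Delta)$.

c) This algebra-module is a quantization of the Poisson homogeneous space
$(G/H,P_{G/H})$.
\end{thm}

\begin{proof}
The algebra $B^{\otimes n}$ acts on $v^{\otimes n}$ through the counit, and
by condition c we have $F^{(21)}\cR F^{-1}\equiv1+\hbar r_{\HH,L}$ mod
$\hbar^2$, where $r_{\HH,L}\in\HH\otimes\G$. Therefore
\begin{align}
F\Delta(b)F^{-1}\,v^{\otimes2}&=\eps(b)\,v^{\otimes2}\qquad(b\in B),
\label{V1}\\
\Phi\,v^{\otimes3}&=v^{\otimes3}, \label{V2}\\
F^{(21)}\cR F^{-1}\,v^{\otimes2}&\equiv v^{\otimes2}\mod\hbar^2. \label{V3}
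\end{align}

By \eqref{V1}, $B_0$ kills $F^{-1}v^{\otimes2}$, so there is an $A$-linear
map $\delta:T\to T\otimes T$ with $\delta(v)=F^{-1}v^{\otimes2}$. The
formula for $*$ reads $\ell*\ell'=(\ell\otimes\ell')\circ\delta$. Hence $*$
is a product on $T^*$, and b is the $A$-linearity of $\delta$. The
remaining identities are between $A$-linear maps out of $T$, so it suffices
to test them on $v$.

The maps $(\delta\otimes\id)\delta$ and $(\id\otimes\delta)\delta$ send $v$
to
$$
\bigl(F^{(12)}(\Delta\otimes\id)(F)\bigr)^{-1}v^{\otimes3}
\quad\text{and}\quad
\bigl(F^{(23)}(\id\otimes\Delta)(F)\bigr)^{-1}v^{\otimes3},
$$
which are equal by \eqref{V2}. The maps $(\eps\otimes\id)\delta$ and
$(\id\otimes\eps)\delta$ fix $v$. This gives a.

By Lemma \ref{lemma:free}, $T^*\cong\cO_{G/H}[[\hbar]]$, and the action
reduces to the classical one. So does the product, since
$\delta(v)\equiv v^{\otimes2}$ mod $\hbar$. Finally, the braiding
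$\sigma\cR$ is $A$-linear, and by \eqref{V3} the maps $\sigma\cR\delta$ and
$\delta$ agree modulo $\hbar^2$ on $v$, hence everywhere. Thus
$$
\delta-\sigma\delta\equiv(1-\cR)\,\delta\equiv-\hbar\,r\,\delta_0
\mod\hbar^2,
$$
whose transpose is the bracket \eqref{bracket}. This gives c.
\end{proof}

\begin{remark} \label{rem:credit}
The product $*$ is that of \cite{EKS}, and Lemma \ref{lemma:free} is their
freeness argument, without the Lagrangian complement and the symmetrization
map. The method of the generating vector comes from \cite{EK1}, Lemma 2.3,
and \cite{EK2}, Sections 2.2 and 2.3. There the generator is sent to its
tensor square, and either $\HH$ is a sub-bialgebra or one works in the
category defined by a Drinfeld associator. For the undeformed Hopf algebra
$U\G[[\hbar]]$, the associativity of an invariant star product is written
as an equation in $M^{\otimes3}[[\hbar]]$ in \cite{AL}, Section 2.1. Parts
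a and b also illustrate the fact that the right adjoint of a monoidal
functor takes the unit to an algebra, which is applied to quantum Manin
pairs in \cite{Sa}. None of these results is used in the proof above.
\end{remark}

\subsection{A converse}

\begin{prop} \label{prop:converse}
Let $(A,\Delta,\cR)$, $B$ and $F$ be as in Definition \ref{def:pair}, with
conditions b and c omitted. The conclusions of Theorem \ref{thm:main} hold
if and only if \eqref{V1}, \eqref{V2} and \eqref{V3} do.
\end{prop}

\begin{proof}
Conditions b and c served only to obtain these identities. Conversely, by
Lemma \ref{lemma:free}, the forms $\ell_1\otimes\cdots\otimes\ell_n$, with
$\ell_i\in T^*$, separate the points of $T^{\otimes n}$, also modulo
$\hbar^2$. Hence $(\ell*\ell')(b)=\eps(b)(\ell*\ell')(1)$ gives \eqref{V1},
and associativity, evaluated at $v$, gives \eqref{V2}. The commutator,
evaluated at $v$, gives
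$\delta(v)-\sigma\delta(v)\equiv(1-\cR)\delta(v)$ mod $\hbar^2$, which is
\eqref{V3}.
\end{proof}

\section{Quantization of $G_+/(G_+\cap H)$ by a submodule}

In this section, $(\G,\G_+,\G_-,\HH)$ is a Manin quadruple, and we restrict
$\delta$ to the $A_+$-module generated by $v$.

\subsection{Definition}

\begin{defin} \label{def:quad}
A {\em quantization of the quadruple} is a quantization
$((A,\Delta,\cR),B,F)$ of the associated pair, together with a Hopf
subalgebra $A_+\subset A$, subject to the following conditions.

a) $A_+\subset A$ is a flat deformation of $U\G_+\subset U\G$.

b) $A_+\cap B\subset A_+$ is a flat deformation of $U\HH_+\subset U\G_+$.

c) $F^{-1}$ lies in both
$$
(AB_0+A_+)\otimes A+A\otimes AB_0
\quad\text{and}\quad
AB_0\otimes A+A\otimes(AB_0+A_+).
$$
\end{defin}

\subsection{The submodule $T_+$}

Set $T_+=A_+v\subset T$.

\begin{lemma} \label{lemma:sub}
The $K$-module $T_+$ is a topologically free direct summand of $T$, and the
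inclusion $T_+\subset T$ reduces to $M_+\subset M$.
\end{lemma}

\begin{proof}
As a submodule of $T$, the module $T_+$ is separated and torsion-free. As a
quotient of $A_+$, it is complete. So it is topologically free. Each
element of $\HH_+$ lifts to $A_+\cap B_0$ by condition b, and therefore
kills the generator of the $U\G_+$-module $T_+/\hbar T_+$. This gives maps
$$
M_+\twoheadrightarrow T_+/\hbar T_+\longrightarrow T/\hbar T=M
$$
whose composite is the inclusion. Hence the first is bijective and the
second injective, so that $T_+\subset T$ splits.
\end{proof}

\subsection{Quantization of $(G_+/H_+,P_{G_+/H_+})$}

\begin{thm}[\cite{EKS}, Theorem 3.1] \label{thm:bis}
Let $((A,\Delta,\cR),A_+,B,F)$ be a quantization of the quadruple, and let
$I$ be the set of forms in $(A^*)^B$ which vanish on $A_+$. Then $I$ is a
two-sided ideal, stable under $A_+^{opp}$. The algebra-module $(A^*)^B/I$
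over $(A_+^{opp},\Delta)$ is a flat deformation of $\cO_{G_+/H_+}$, and a
quantization of the Poisson homogeneous space $(G_+/H_+,P_{G_+/H_+})$.
\end{thm}

\begin{proof}
Apply condition c to $v^{\otimes2}$. Since $T_+$ is a direct summand,
$$
\delta(v)\in(T_+\otimes T)\cap(T\otimes T_+)=T_+\otimes T_+ ,
$$
and so $\delta(T_+)=\Delta(A_+)\delta(v)\subset T_+\otimes T_+$. Thus
$T_+^*$ is an algebra-module over $(A_+^{opp},\Delta)$, and restriction
$T^*\to T_+^*$ is a morphism of algebra-modules, with kernel $I$. By Lemma
\ref{lemma:sub}, this morphism is onto,
$T_+^*\cong\cO_{G_+/H_+}[[\hbar]]$, and the morphism reduces to the
classical restriction map. The product, action and commutator of $T_+^*$
therefore reduce to the product, action and bracket induced from
$\cO_{G/H}$.
\end{proof}

\begin{remark}
Under the hypotheses of the theorems, the classical assertions have been
proved along the way. The bracket \eqref{bracket} is the first-order term
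of a commutator, so it is a Poisson bracket, and we have just seen that it
descends to $\cO_{G_+/H_+}$. The actions are Poisson, because the
first-order term of
$$
(\delta-\sigma\delta)(ax)=(\Delta-\sigma\Delta)(a)\,\delta(x)
+(\sigma\Delta)(a)\,(\delta-\sigma\delta)(x),
$$
for $(a,x)$ in $A\times T$ or in $A_+\times T_+$, says that the action map
respects cobrackets. Classical proofs, which require no quantization, are
given in \cite{EKS}, Section 1, and, for $G/H$, in \cite{EK2}, Section 2.3.
\end{remark}

\section{An example} \label{sect:example}

In this section, we show that the identities \eqref{V1}--\eqref{V3} are
strictly weaker than conditions b and c of Definition \ref{def:pair}.

Take a Manin quadruple with $\G$ nonzero and finite-dimensional, and write
$\Delta_0$ for the coproduct of $U\G$. In \cite{EK1}, Sections 2.4 and 3,
Etingof and Kazhdan construct $J\in1+\hbar(A_0\otimes A_0)$, where
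$A=U\G[[\hbar]]$, with the following properties. The formulas
$$
\Delta=J^{-1}\Delta_0J,\qquad \cR=(J^{(21)})^{-1}e^{\hbar t/2}J
$$
define a quasitriangular quantization of $\G$; one has
$J\equiv1+\hbar r/2$ mod $\hbar^2$; and the element $\Phi$ attached to
$F=J$ is a series in the $\hbar t^{(ij)}$ with constant term $1$.

Set $B=U\HH[[\hbar]]$ and $F=J$. Condition c fails, because
$F-F^{(21)}\equiv\hbar(r-t/2)$ and no $r_{\HH,L}$ is symmetric. However,
\eqref{V1} holds because $F\Delta F^{-1}=\Delta_0$. Since $\HH$ is
Lagrangian, $t$ lies in $\HH\otimes\G+\G\otimes\HH$ and kills
$v^{\otimes2}$, which gives \eqref{V2} and \eqref{V3}. By Proposition
\ref{prop:converse}, $(A^*)^B$ quantizes $G/H$. This recovers the
quantization of the formal space $G/H$ in \cite{EK2}, Theorem 2.3.

\end{document}
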